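# DISTRIBUTIONAL EQUIVALENCE FOR DIRECTED ACYCLIC GRAPHS UNDER SELECTION

Claude

*Autonomous unpublished manuscript*

A directed acyclic graph (DAG) with selection variables constrains the selected sample in ways that conditional independence does not capture. We give a necessary and sufficient graphical condition, checkable in polynomial time, for two such DAGs to generate the same distributions on all finite state spaces. For each fixed state space we find the dimension of the model and characterize when two models have the same equality constraints. We also determine which conditional distributions of the population are generically recoverable, up to finitely many possibilities, from the biased sample alone, and give a condition for uniqueness. If selection may depend on latent error terms, deciding whether two DAGs have the same equality constraints on all state spaces is coNP-hard.

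*Key words and phrases.* Directed acyclic graphs, generic identifiability, Horn uniformization, model equivalence, selection bias, submodular functions.

**1. Introduction.** Two causal hypotheses cannot be separated by observation if they allow the same distributions for the data. When the hypotheses are fully observed directed acyclic graphs (DAGs), this happens exactly when they imply the same conditional independence relations. In this paper we study data that come from a selected part of the population, as in a case–control study or a survey with nonresponse.

Ancestral graphs [19] describe the independence relations that survive marginalization and selection, and Ali, Richardson and Spirtes [1] showed how to decide in polynomial time whether two of them are Markov equivalent. Under selection, however, independence relations say little. All edges between ancestors of the selection variables become undirected. Selection also imposes further constraints [3, 9, 14], for which only partial results have been available. Three questions depend on these constraints:

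- *Equivalence.* Which features of the causal graph and of the selection mechanism are determined by the set of selected distributions? Sufficient conditions for equivalence are given in [3] and [6].
- *Dimension.* Likelihood ratio tests and penalized scores require the dimension of the model. This is not the number of parameters, because selection probabilities can be traded against the parameters of the population.
- *Recovery.* Evans and Didelez [9] observed that the constraints can determine the population distribution from the biased one, for almost all parameter values. For which graphs and state spaces is this so?

We treat these questions for every DAG whose vertices are discrete observed variables and selection variables. The main result, Theorem 3.5, characterizes equality of the full models, including their inequality constraints. Theorems 3.10, 3.13 and 4.1 treat dimension, equality constraints and recovery on a fixed state space. All are governed by one submodular function on the sets of vertices. Latent common causes of observed variables are allowed in Section 4.2, but the equivalence theorems do not cover them.

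Section 2 sets up the models. Section 3 proves the results on equivalence and dimension, and Section 4 those on recovery. Earlier work and computation are discussed in Section 5. The algorithm and a hardness proof are in the Appendix.

**2. Selection structures.** Suppose that two independent risk factors $a$ and $b$ affect a disease $z$, and that inclusion $s$ in a study depends on the disease:
$$a\to z\leftarrow b,\qquad z\to s. \tag{2.1}$$
The selected distribution is proportional to $k_a(x_a)k_b(x_b)k_z(x_z\mid x_a,x_b)\phi(x_z)$, where $\phi$ is the unknown probability of inclusion. The graph implies no independence relation for this distribution $p$. Yet the matrix $\sum_{x_z}p(x_a,x_b,x_z)/\phi(x_z)$ must have rank one. If $a$ and $b$ are ternary and $z$ is binary, this places four conditions on the single unknown $\phi(1)/\phi(2)$. One expects them to determine that ratio and to leave three constraints on $p$; see [9]. We shall show that such counts are correct for every graph, provided they are made for every subset of the vertices.

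2.1. *Basic notation and terminology.* Let $V$ be a set of $n$ observed variables. Variable $v$ takes values in $\mathfrak X_v=\{1,\dots,d_v\}$, where $d_v\ge2$, and we call $d=(d_v)$ the *state space*. For $A\subseteq V$ put
$$\mathfrak X_A=\prod_{a\in A}\mathfrak X_a,\qquad d_A=\prod_{a\in A}d_a,\qquad w_A=\prod_{a\in A}(d_a-1),$$
and let $\mathfrak X=\mathfrak X_V$. Note that $d_A=\sum_{C\subseteq A}w_C$.

Directed graphs have no loops. We write $\mathrm{pa}(v)$ for the parents of $v$, and $\mathrm{fa}(v)=\mathrm{pa}(v)\cup\{v\}$ for its *family*. A *kernel* for $v$ is a conditional distribution $k_v(x_v\mid x_{\mathrm{pa}(v)})$. It has $m_v=(d_v-1)d_{\mathrm{pa}(v)}$ free parameters, and we put $m_B=\sum_{v\in B}m_v$.

A *complex* $K$ is a collection of subsets of $V$, called *faces*, that contains $\varnothing$ and is closed under taking subsets. Singletons need not be faces. Given a directed graph and $B\subseteq V$, let $K[B]$ be the complex generated by $K$ and the families of the vertices in $B$.

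2.2. *Definition of the models.*

DEFINITION 2.1. A *selection structure*, or *structure*, is a pair $\mathcal S=(G,K)$ of a directed graph and a complex on $V$. It is *acyclic* if $G$ is a DAG. Its *model* $\mathcal M_d(\mathcal S)$ is the set of probability distributions of the form
$$p(x)=\prod_{v\in V}k_v(x_v\mid x_{\mathrm{pa}(v)})\prod_{A\in K}\phi_A(x_A), \tag{2.2}$$
where the $k_v$ are kernels and the $\phi_A$ are nonnegative functions.

The factor $\phi_\varnothing$ serves as the normalizing constant. Consider a DAG on $V\cup S$ in which the selection variables $S$ are conditioned to take fixed values. Let $G$ be the subgraph induced on $V$, and let $K$ be generated by the sets $\mathrm{pa}(s)\cap V$, $s\in S$. Every nonnegative function on a finite set is a multiple of a selection probability. Hence the selected distributions are exactly those in $\mathcal M_d(G,K)$, and every acyclic structure arises in this way.

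2.3. *Interaction spaces.* We use the same symbols for spaces of real functions on $\mathfrak X$ and for their complexifications. Orthogonality refers to the bilinear form $\sum_x\mu(x)f(x)$.

Let $E_A$ be the span of the products $\prod_{a\in A}f_a(x_a)$ in which each $f_a$ sums to zero. The space of all functions is the direct sum of the $E_A$, and $\dim E_A=w_A$. The functions of $x_A$, for $A\in K$, span
$$L_K=\bigoplus_{A\in K}E_A,\qquad\text{of dimension}\qquad \ell(K)=\sum_{A\in K}w_A .$$
In particular, $L_K$ determines $K$. For $C\subseteq A$, the indicator $\mathbf 1[x_A=y]$ has the nonzero component
$$\frac1{d_{A\setminus C}}\prod_{a\in C}\Bigl(\mathbf 1[x_a=y_a]-\frac1{d_a}\Bigr) \tag{2.3}$$
in $E_C$, and its other components vanish. For any function $\mu$ on $\mathfrak X$, let $\mu_A(y)=\sum_{x:x_A=y}\mu(x)$ be its margin on $A$. Then $L_K^\perp=\{\mu:\mu_A=0\text{ for all }A\in K\}$.

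2.4. *Equality constraints.* Let $\mathcal V_d(\mathcal S)\subseteq\mathbb C^{\mathfrak X}$ be the Zariski closure of the cone over $\mathcal M_d(\mathcal S)$. Two models satisfy the same polynomial equations if and only if these varieties coincide.

A *complex kernel* is a complex array that sums to one over $x_v$. Positive parameters are Zariski dense among complex ones, so $\mathcal V_d(\mathcal S)$ is the closure of the set of products (2.2) with complex parameters. It is therefore irreducible, and its dimension is the maximal rank of the differential of (2.2). The semialgebraic set $\mathcal M_d(\mathcal S)$ has dimension one less. *Generic* means outside a proper algebraic subset.

The products $\prod_{A\in K}\phi_A$ of nowhere zero complex functions form a closed connected subgroup $\mathbb T_K$ of $(\mathbb C^*)^{\mathfrak X}$, with tangent space $L_K$ at the identity. Multiplication by $\mathbb T_K$ preserves $\mathcal V_d(\mathcal S)$.

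2.5. *Selection on latent error terms.* We permit cycles in Definition 2.1 because they arise when selection depends on latent variables. The following construction is that of Carey, Ansanelli, Wolfe and Evans [6]. Latent variables may have any finite state spaces.

PROPOSITION 2.2. *If every singleton is a face of $K$, then $\mathcal M_d(G,K)$ is, for every $d$, the model of a DAG with latent and selection variables in which each latent variable has exactly one observed child.*

PROOF. Put no edges within $V$, and introduce a selection variable for each generator of $K$. For each edge $a\to v$ of $G$, add a latent variable $h_{av}$ and a selection variable $s_{av}$, with $a\to s_{av}\leftarrow h_{av}\to v$. We can write $P(h_{av})P(s_{av}=1\mid h_{av},x_a)$ as a function of $x_a$ times a conditional distribution of $h_{av}$ given $x_a$. Summing over the latent variables then gives (2.2). Conversely, every choice of kernels is obtained by taking $h_{av}$ uniform on $\mathfrak X_a$ and selecting on $h_{av}=x_a$. □

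**3. Equivalence.** We compare structures in two ways.

DEFINITION 3.1. Structures $\mathcal S_1$ and $\mathcal S_2$ on $V$ are *distributionally equivalent* if $\mathcal M_d(\mathcal S_1)=\mathcal M_d(\mathcal S_2)$ for every $d$. They are *algebraically equivalent at $d$* if $\mathcal V_d(\mathcal S_1)=\mathcal V_d(\mathcal S_2)$.

3.1. *Equivalence without selection.* An *unshielded collider* is a configuration $a\to c\leftarrow b$ with $a$ and $b$ nonadjacent. Let $\delta_A$ be the function on subsets of $V$ that is one at $A$ and zero elsewhere.

THEOREM 3.2 [13, 21, 22]. *For two DAGs on $V$, the following are equivalent:*

(i) *they are Markov equivalent;*

(ii) *they have the same adjacencies and unshielded colliders;*

(iii) *they give the same function $\sum_{v\in V}(\delta_{\mathrm{fa}(v)}-\delta_{\mathrm{pa}(v)})$.*

*In that case the same distributions factorize according to both.*

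Condition (iii) is the equality of Studený's standard imsets [21].

3.2. *Reduced structures.* For $B\subseteq V$, let $\mathcal S/B$ be the structure obtained by replacing $K$ with $K[B]$ and then deleting all edges into $B$. We say that $B$ has been *absorbed*. The model of $\mathcal S/B$ consists of the distributions $\prod_{v\notin B}k_v\prod_{A\in K[B]}\phi_A$, so it contains that of $\mathcal S$.

DEFINITION 3.3. Let $R$ be the smallest subset of $V$ such that $\mathrm{pa}(v)\in K[R]$ implies $v\in R$. The *reduction* of $\mathcal S$ is $\bar{\mathcal S}=(\bar G,\bar K)=\mathcal S/R$.

Thus we repeatedly absorb a vertex whose parent set is already a face, until none is left. At the end, $R=\{v:\mathrm{pa}(v)\in\bar K\}$. Parents and families always refer to the original graph $G$.

LEMMA 3.4. *$\mathcal S$ and $\bar{\mathcal S}$ are distributionally equivalent.*

PROOF. Every nonnegative function of $x_{\mathrm{fa}(v)}$ is a kernel for $v$ times a nonnegative function of $x_{\mathrm{pa}(v)}$. Hence $\mathcal S/B$ and $\mathcal S/(B\cup\{v\})$ have the same model whenever $\mathrm{pa}(v)\in K[B]$. The set $R$ is reached from $\varnothing$ by such steps. □

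Our main result says that this operation and Markov equivalence of DAGs account for all equivalences.

THEOREM 3.5. *For acyclic structures $\mathcal S_1$ and $\mathcal S_2$, the following are equivalent:*

(i) *they are distributionally equivalent;*

(ii) *they are algebraically equivalent at every $d$;*

(iii) *$\bar K_1=\bar K_2$, and $\bar G_1$ and $\bar G_2$ have the same adjacencies and unshielded colliders.*

The proof is completed in Section 3.8. As an illustration, consider the following five DAGs on three observed variables. Three are obtained from (2.1) by choosing which variable is the selected collider. The fourth has independent variables and a selection variable for each pair. The fifth has a single selection variable that depends on all three. Each has the complete undirected graph as its maximal ancestral graph, but no two are distributionally equivalent. On the other hand, the DAG with edges $a\leftarrow z\to b$ and $a\to s\leftarrow b$ is equivalent to the fourth.

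Sections 3.3–3.6 concern a fixed $d$ and do not assume acyclicity.

3.3. *The surplus of a set of vertices.*

DEFINITION 3.6. The *surplus* of $B\subseteq V$ is
$$\sigma(B)=\ell(K[B])-\ell(K)-m_B .$$

This is the number of parameters gained by absorbing $B$. It may be negative.

We also need a finer version. A *cell* of $v$ is a pair $c=(v,y)$ with $y\in\mathfrak X_{\mathrm{pa}(v)}$. Put $m_c=d_v-1$ and $k_c=k_v(\cdot\mid y)$. Let $F_c$ be the $d_v$-dimensional space of functions $f(x_v)\mathbf 1[x_{\mathrm{pa}(v)}=y]$, each of which we identify with $f$. For a set $J$ of cells, put $F_J=\sum_{c\in J}F_c$, $m_J=\sum_{c\in J}m_c$ and
$$\sigma(J)=\dim(L_K+F_J)-\ell(K)-m_J .$$
If $J$ is the set $J(B)$ of all cells of vertices in $B$, then $\sigma(J)=\sigma(B)$.

LEMMA 3.7. *Let $C\subseteq V$. Among the subsets of $J(C)$ that minimize $\sigma$ there are a smallest and a largest, and both have the form $J(B)$ with $B\subseteq C$.*

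PROOF. The dimension of a sum of subspaces is submodular, so $\sigma(I\cup J)+\sigma(I\cap J)\le\sigma(I)+\sigma(J)$. The minimizers are therefore closed under union and intersection. The group of relabelings of the states of the variables preserves $L_K$ and permutes the spaces $F_c$. Hence it preserves $\sigma$, and it fixes the smallest and the largest minimizer. This group is transitive on the cells of each vertex. □

For $C=V$, denote the smallest and largest minimizers by $J(B^-)$ and $J(B^+)$. Put
$$W=V\setminus B^+,\qquad \mathcal S^*=(G^*,K^*)=\mathcal S/B^+ .$$
Unlike $R$ and $\bar{\mathcal S}$, these objects depend on $d$. Adding further cells to $J(B^+)$ strictly increases $\sigma$, which gives
$$\dim(L_{K^*}+F_J)\ \ge\ \ell(K^*)+m_J+1\qquad\text{for }\varnothing\ne J\subseteq J(W). \tag{3.1}$$

LEMMA 3.8. *We have $B^+=\{v:\mathrm{pa}(v)\in K^*\}$. Consequently $R\subseteq B^+$ and $\bar K\subseteq K^*$.*

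PROOF. If $v\in B^+$, then $\mathrm{pa}(v)\in K^*$ by definition. Suppose that $v\notin B^+$ and $\mathrm{pa}(v)\in K^*$. Adding the face $\mathrm{fa}(v)$ raises $\ell(K^*)$ by at most $d_{\mathrm{fa}(v)}-d_{\mathrm{pa}(v)}=m_v$, contrary to (3.1). The second assertion follows from the minimality of $R$. □

3.4. *Dimension.* Let $k=(k_v)$ be complex kernels without zero entries. As $k_c$ varies, its logarithmic derivative $\dot k_c/k_c$ ranges over the hyperplane
$$T_c(k)=\Bigl\{f\in F_c:\sum_ik_c(i)f(i)=0\Bigr\}.$$
For $C\subseteq V$, put $T_C(k)=\sum_{c\in J(C)}T_c(k)$. At a parameter without zeros, the image of the differential of (2.2), divided coordinatewise by $p$, is $L_K+T_V(k)$.

We use the defect form of Rado's theorem ([17]; see [16], Section 11.2). For subspaces $Y_1,\dots,Y_r$ of a finite-dimensional vector space, it states that
$$\max_{y_i\in Y_i}\dim\operatorname{span}(y_1,\dots,y_r)=\min_{I\subseteq\{1,\dots,r\}}\Bigl\{\dim\sum_{i\in I}Y_i+r-|I|\Bigr\}.$$

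LEMMA 3.9. *For $C\subseteq V$, the maximum over $k$ of $\dim(L_K+T_C(k))$ is*
$$\ell(K)+m_C+\min_{B\subseteq C}\sigma(B),$$
*and it is attained for generic $k$.*

PROOF. Apply Rado's theorem modulo $L_K$ to the spaces $F_c$, $c\in J(C)$, listing $F_c$ exactly $m_c$ times. In the minimum we may assume that $I$ contains all copies of a cell or none. So the largest dimension spanned by $L_K$ together with $m_c$ vectors from each $F_c$ is
$$\ell(K)+m_C+\min_{J\subseteq J(C)}\sigma(J).$$
By Lemma 3.7, this is the stated number.

Bases of the spaces $T_c(k)$ are one choice of such vectors, so this number is an upper bound. It is attained by a generic choice of vectors. For a generic choice, the $m_c$ vectors in $F_c$ span a hyperplane whose normal vector has nonzero entries and nonzero sum. Scaling these normals to have sum one gives complex kernels that attain the bound. Finally, having maximal rank is a Zariski open condition on $k$. □

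THEOREM 3.10. *For every structure and every $d$,*
$$\dim\mathcal M_d(\mathcal S)=\min_{B\subseteq V}\bigl\{\ell(K[B])+m_{V\setminus B}\bigr\}-1 .$$
*Moreover, $\mathcal V_d(\mathcal S)=\mathcal V_d(\mathcal S^*)$.*

PROOF. The formula is Lemma 3.9 with $C=V$. In particular, $\dim\mathcal V_d(\mathcal S)=\ell(K^*)+m_W$. The irreducible variety $\mathcal V_d(\mathcal S^*)$ contains $\mathcal V_d(\mathcal S)$. It is parametrized by $\mathbb T_{K^*}$ and the kernels of the vertices in $W$, so its dimension is at most $\ell(K^*)+m_W$. Hence the two varieties coincide. □

In example (2.1), the minimum of $\sigma$ is attained at $\varnothing$ or at $V$, and the codimension of the model is $\max\{0,(d_a-1)(d_b-1)-(d_z-1)\}$.

3.5. *Normal vectors.* We next read the structure off the variety $\mathcal V=\mathcal V_d(\mathcal S)$. We do not compute its equations. Instead we show that a generic normal vector determines the kernels of $W$, which are its own "conditional distributions."

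Write $L=L_{K^*}$ and $\mathbb T=\mathbb T_{K^*}$. Consider the pairs $(p,\mu)$ such that $p$ is a smooth point of $\mathcal V$ without zero coordinates and
$$\sum_x\mu(x)\dot p(x)/p(x)=0\qquad\text{for every tangent vector }\dot p\text{ of }\mathcal V\text{ at }p .$$
They form a vector bundle over an irreducible base. Let $\mathcal C(\mathcal V)$ be its Zariski closure. This set depends only on $\mathcal V$.

By (2.3), the linear form $\mu\mapsto\mu_A(y)$ does not vanish identically on $L^\perp$ when $A\notin K^*$. Hence
$$\Omega=\{\mu\in L^\perp:\mu_A(y)\ne0\text{ for all }A\notin K^*,\ y\in\mathfrak X_A\}$$
is open and dense in $L^\perp$. Define the *imset* of $\mathcal S$ at $d$ by
$$u=\sum_{v\in W}(\delta_{\mathrm{fa}(v)}-\delta_{\mathrm{pa}(v)}).$$
It vanishes on $K^*$, by Lemma 3.8, and for each vertex $a$,
$$\sum_{A\ni a}u(A)=\mathbf 1[a\in W]. \tag{3.2}$$
For $\mu\in\Omega$, put
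$$H(\mu)(x)=\prod_{v\in W}\frac{\mu_{\mathrm{fa}(v)}(x_{\mathrm{fa}(v)})}{\mu_{\mathrm{pa}(v)}(x_{\mathrm{pa}(v)})}=\prod_{A\notin K^*}\mu_A(x_A)^{u(A)} .$$

LEMMA 3.11. *Let $Z=\{(tH(\mu),\mu):t\in\mathbb T,\ \mu\in\Omega\}$. Then $\mathcal C(\mathcal V)$ is the closure of $Z$, and $Z=\mathcal C(\mathcal V)\cap((\mathbb C^*)^{\mathfrak X}\times\Omega)$.*

PROOF. Let $k=(k_v)_{v\in W}$ range over complex kernels without zeros, and put $q_k=\prod_{v\in W}k_v$. By Theorem 3.10, the points $tq_k$ with $t\in\mathbb T$ are dense in $\mathcal V$, which has dimension $\dim L+m_W$. The singular locus of $\mathcal V$ is a proper closed subset invariant under $\mathbb T$. Hence there is a dense open set $\mathcal O$ of kernels $k$ for which every $tq_k$ is a smooth point, with tangent space $tq_k\cdot(L+T_W(k))$. The set
$$\mathcal N=\{(k,\mu):k\in\mathcal O,\ \mu\perp L+T_W(k)\}$$
is a vector bundle over $\mathcal O$. It is irreducible, of dimension
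$$m_W+(d_V-\dim L-m_W)=\dim L^\perp .$$
The points $tq_k$ with $k\in\mathcal O$ contain a dense open subset of $\mathcal V$. So $\mathcal C(\mathcal V)$ is the closure of $\{(tq_k,\mu):t\in\mathbb T,\ (k,\mu)\in\mathcal N\}$.

For a cell $c=(v,y)$, the condition $\mu\perp T_c(k)$ says that $\mu_{\mathrm{fa}(v)}(\cdot,y)$ is a multiple of $k_c$. Since $k_c$ sums to one, this means
$$\mu_{\mathrm{fa}(v)}(\cdot,y)=\mu_{\mathrm{pa}(v)}(y)\,k_c(\cdot). \tag{3.3}$$
For $J\subseteq J(W)$, let $\mathcal N_J$ be the part of $\mathcal N$ on which $J$ is the set of cells $(v,y)\in J(W)$ with $\mu_{\mathrm{pa}(v)}(y)=0$. On $\mathcal N_J$, equation (3.3) shows that $\mu\perp L+F_J$ and that $\mu$ determines $k_c$ for all $c\notin J$. If $J\ne\varnothing$, then (3.1) gives
$$\dim\mathcal N_J\le d_V-\dim(L+F_J)+m_J<\dim L^\perp=\dim\mathcal N .$$
Thus the open set $\mathcal N_\varnothing$ is dense in $\mathcal N$. The projection $(k,\mu)\mapsto\mu$ is injective on it, so by dimension its image is dense in $L^\perp$.

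It follows that the pairs with $\mu\in\Omega$ are dense in $\mathcal N$ and project onto a dense subset of $\Omega$. For these pairs, (3.3) gives $q_k=H(\mu)$. This proves the first assertion. The second holds because $Z$ is defined inside $(\mathbb C^*)^{\mathfrak X}\times\Omega$ by the closed condition $p/H(\mu)\in\mathbb T$. □

3.6. *Characterization of algebraic equivalence.* Binary variables can cause cancellation in $H$. Call $A\notin K^*$ *exceptional* if it contains a vertex $a$ with $d_a=2$ and $A\setminus\{a\}\in K^*$. Call the other nonfaces *regular*.

LEMMA 3.12. *Let $A$ be regular, let $C\notin K^*$, and let $(A,y)\ne(C,z)$. Then the linear forms $\mu_A(y)$ and $\mu_C(z)$ are not proportional on $L^\perp$.*

PROOF. Otherwise $\mathbf 1[x_A=y]-\lambda\mathbf 1[x_C=z]\in L$ for some $\lambda\ne0$. The components in $E_A$ and $E_C$ show that $A=C$. The two products (2.3) in $E_A$ are then proportional, so their factors are proportional one by one. Choose $a$ with $y_a\ne z_a$. The two factors for $a$ can be proportional only if $d_a=2$, and then their ratio is $-1$. The components of the two indicators in $E_{A\setminus\{a\}}$ therefore have ratio $-\lambda$. But $A\setminus\{a\}\notin K^*$, because $A$ is regular, so this ratio must be $\lambda$. This is a contradiction. □

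THEOREM 3.13. *Two structures are algebraically equivalent at $d$ if and only if $K_1^*=K_2^*$ and their imsets $u_1$ and $u_2$ agree on every regular set.*

PROOF. By Lemma 3.11, the two projections of $\mathcal C(\mathcal V)$ have closures $\mathcal V$ and $L^\perp$. Hence $\mathcal V$ determines $K^*$, then $\Omega$, and then $Z$. Conversely, $Z$ determines $\mathcal V$. So the structures are algebraically equivalent if and only if they have the same complex $K^*$ and, with $e=u_1-u_2$,
$$\prod_{A\notin K^*}\mu_A^{\,e(A)}\in\mathbb T\qquad\text{for all }\mu\in\Omega . \tag{3.4}$$
It remains to show that (3.4) holds exactly when $e$ vanishes on the regular sets.

(*only if*) Fix $\nu\in\Omega$. The logarithmic derivative of the product in (3.4), in the direction $\nu$, lies in $L$ and is thus orthogonal to $\nu$. That is,
$$\sum_{A\notin K^*}e(A)\sum_{y\in\mathfrak X_A}\frac{\nu_A(y)^2}{\mu_A(y)}=0$$
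as a rational function of $\mu\in L^\perp$. If $A$ is regular, Lemma 3.12 shows that no other term has a pole along the hyperplane $\mu_A(y)=0$. Hence $e(A)=0$.

(*if*) For each exceptional $A$, choose a binary vertex $a(A)\in A$ whose removal gives a face. For binary $a$, let $\chi_a(x)=(-1)^{x_a}$. The margin of $\mu\in\Omega$ on $A\setminus\{a(A)\}$ is zero. So $\mu_A$ is $\chi_{a(A)}$ times a nowhere zero function of the variables in that face. Modulo $\mathbb T$, the product in (3.4) is therefore
$$\prod_a\chi_a^{\,r_a},\qquad r_a=\sum_{A:\,a(A)=a}e(A).$$
If $\{a\}\in K^*$, then $\chi_a\in\mathbb T$. If $\{a\}\notin K^*$, then $a$ lies in no face, so every exceptional set containing $a$ has $a(A)=a$. In this case also $a\in W_1\cap W_2$, and (3.2) gives $r_a=\sum_{A\ni a}e(A)=0$. Thus (3.4) holds. □

COROLLARY 3.14. *Suppose that $d_v\ge3$ for all $v$. Two acyclic structures are algebraically equivalent at $d$ if and only if $K_1^*=K_2^*$ and the DAGs $G_1^*$ and $G_2^*$ are Markov equivalent. In that case $B_1^+=B_2^+$.*

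PROOF. There are no exceptional sets, so Theorem 3.13 requires $K_1^*=K_2^*$ and $u_1=u_2$. For $G^*$, the function in Theorem 3.2(iii) is
$$u+\sum_{v\in B^+}(\delta_{\{v\}}-\delta_\varnothing).$$
Its restriction to the nonfaces of $K^*$ is $u$. Conversely, $u$ determines $B^+$ by (3.2), and hence determines the whole function. □

The exception for binary variables does occur. If $a$ and $z$ are binary and $d_b\ge3$, then (2.1) is algebraically equivalent to the DAG with the roles of $a$ and $z$ exchanged. Their imsets differ only on the exceptional sets $\{a,b\}$ and $\{b,z\}$.

3.7. *A state space that reveals the reduction.*

LEMMA 3.15. *Let $\mathcal S$ be acyclic. Number the vertices $1,\dots,n$ so that parents precede their children, and put $d_i=1+\theta^{2^{n-i}}$, where $\theta=2^n$. Then $B^+=R$.*

PROOF. The sizes are chosen so that
$$d_i-1=\theta\prod_{j>i}(d_j-1). \tag{3.5}$$
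Since $R\subseteq B^+$, it suffices to show that $\sigma(R\cup B)>\sigma(R)$ for every nonempty $B\subseteq V\setminus R$.

Let $\mathcal A$ be the collection of sets $A$ such that $v\in A\subseteq\mathrm{fa}(v)$ for some $v\in B$. This $v$ is necessarily the last vertex of $A$, so $\sum_{A\in\mathcal A}w_A=m_B$. With $\mathcal P=\bar K[B]\setminus(\bar K\cup\mathcal A)$, we obtain
$$\sigma(R\cup B)-\sigma(R)=\sum_{P\in\mathcal P}w_P-\sum_{A\in\mathcal A\cap\bar K}w_A . \tag{3.6}$$

Given $v\in B$, put $v_0=v$. As long as $\mathrm{pa}(v_j)\in\mathcal A$, let $v_{j+1}$ be the last vertex of $\mathrm{pa}(v_j)$. Then $v_{j+1}\in B$ and $\mathrm{pa}(v_j)\subseteq\mathrm{fa}(v_{j+1})$. The sequence decreases, so it stops at some $v_r$. Since $v_r\notin R$, the set $P=\mathrm{pa}(v_r)$ is not in $\bar K$, and hence $P\in\mathcal P$. In particular, $\mathcal P\ne\varnothing$. Furthermore,
$$\mathrm{fa}(v)\subseteq P\cup\{v_0,\dots,v_r\},$$
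and each $v_j$ comes after every vertex of $P$.

A face $A$ of $\bar K$ contained in $\mathrm{fa}(v)$ must omit some $a\in P$. By (3.5),
$$w_A\le\frac{w_P}{d_a-1}\prod_{j=0}^r(d_{v_j}-1)\le\frac{w_P}{\theta}.$$
The second sum in (3.6) has fewer than $\theta$ terms. It is therefore smaller than the largest term of the first sum. □

3.8. *Characterization of distributional equivalence.*

PROOF OF THEOREM 3.5. Suppose (iii). By Theorem 3.2, the products of kernels for $\bar G_1$ and for $\bar G_2$ form the same set of distributions. Since $\bar K_1=\bar K_2$, the two reductions have the same model, and Lemma 3.4 gives (i). Clearly (i) implies (ii).

Suppose (ii), and let $d$ be the state space that Lemma 3.15 provides for $\mathcal S_1$. At this $d$, Theorem 3.13 and Lemma 3.8 give
$$\bar K_1=K_1^*=K_2^*\supseteq\bar K_2 .$$
The state space provided for $\mathcal S_2$ gives the opposite inclusion, so $\bar K_1=\bar K_2$. Returning to $d$, we now have $K_2^*=\bar K_2$. By Lemma 3.8,
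$$B_2^+=\{v:\mathrm{pa}_2(v)\in\bar K_2\}=R_2 .$$
Thus $G_i^*=\bar G_i$ for both $i$. Every $d_v$ is at least three, so Corollary 3.14 yields (iii), and also $R_1=R_2$. □

In particular, we can say when selection leaves no trace in the model.

COROLLARY 3.16. *An acyclic structure is distributionally equivalent to a DAG without selection if and only if $\bar K$ consists of the complete sets of a chordal graph with vertex set $R$.*

PROOF. If $K=\{\varnothing\}$, each step of the reduction joins a new vertex to an existing face. This builds the complex of complete sets of a chordal graph on $R$. Both $\bar K$ and $R$ are shared by equivalent structures, so the condition is necessary.

Conversely, orient the chordal graph acyclically so that all parent sets are complete, and add these edges to $\bar G$. The result is a DAG, because no edge of $\bar G$ enters $R$. Its reduction, with no selection, is $(\bar G,\bar K)$. □

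**4. Recovery from selection bias.** In this section all parameters are strictly positive and selection variables have no children. For an acyclic structure, $\prod_vk_v$ is then the distribution of the population.

4.1. *Recovering the kernels.* Call $k'$ *compatible* with $k$ if
$$\sum_{v\in V}\log(k'_v/k_v)\in L_K .$$
For any given factors $\phi_A$, this holds exactly when the distribution (2.2) can also be written with the kernels $k'$. The next theorem therefore requires no genericity of the selection mechanism.

THEOREM 4.1. *For every structure, every $d$ and Lebesgue almost every $k$, the following hold as $k'$ ranges over the kernels compatible with $k$:*

(i) *if $v\notin B^+$, then $k'_v=k_v$;*

(ii) *if $v\notin B^-$, then $k'_v$ takes finitely many values;*

(iii) *if $v\in B^-$, then $k'_v$ takes a continuum of values.*

PROOF. (i) Suppose that $k'$ is compatible with $k$ and that $J=\{c\in J(W):k'_c\ne k_c\}$ is nonempty. For $c\in J$, put $g_c=\log(k'_c/k_c)\in F_c$. The terms for vertices in $B^+$ lie in $L_{K^*}$. Hence $g=(g_c)$ belongs to the real vector space
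$$\Gamma_J=\Bigl\{g\in\bigoplus_{c\in J}F_c:\sum_{c\in J}g_c\in L_{K^*}\Bigr\}.$$
The direct sum has dimension $m_J+|J|$, so (3.1) gives $\dim\Gamma_J\le|J|-1$.

Distinct probability vectors are not proportional, so each $g_c$ is a nonconstant vector. Moreover,
$$\sum_ik_c(i)e^{g_c(i)}=1\qquad(c\in J). \tag{4.1}$$
Consider the pairs $((k_v)_{v\in W},g)$ with $g\in\Gamma_J$ and all $g_c$ nonconstant. Equation $c$ of (4.1) has nonzero derivative in $k_c$ and involves no other cell of $k$. So the $|J|$ equations have independent differentials, and their solutions form a manifold of dimension at most $m_W-1$. Its projection to the $m_W$-dimensional space of kernels $(k_v)_{v\in W}$ is a null set. There are finitely many choices of $J$, which proves (i).

(ii), (iii) Choose a basis $\mu^1,\dots,\mu^r$ of $L_K^\perp$ with integer entries, and define a rational map $\Lambda$ by
$$\Lambda_j(k)=\prod_x\Bigl(\prod_vk_v(x_v\mid x_{\mathrm{pa}(v)})\Bigr)^{\mu^j(x)} .$$
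Its fibers are the classes of compatible kernels. Apply Lemma 3.9 with $C=V$ and with $C=V\setminus\{v\}$. It shows that the generic ranks of $\Lambda$ and of $k\mapsto(\Lambda(k),k_v)$ are, respectively,
$$\rho=m_V+\min_B\sigma(B),\qquad \rho_v=m_V+\min_{B\not\ni v}\sigma(B).$$
These are equal if and only if $v\notin B^-$.

If $\rho_v=\rho$, the images of the two maps are semialgebraic sets of dimension $\rho$. The projection from the second image onto the first has finite fibers outside a semialgebraic set of dimension less than $\rho$ ([5], Chapters 2 and 9). The preimage of that set under $\Lambda$ is semialgebraic with empty interior, and so is null. This proves (ii).

If $\rho_v>\rho$, take any $k$ at which both ranks are maximal. Near $k$, the fiber of $\Lambda$ is a manifold on which $k_v$ has nonzero derivative. This proves (iii). □

COROLLARY 4.2. *For an acyclic structure and almost every $k$, the selected distribution determines the population distribution up to finitely many possibilities if and only if $\sigma(B)\ge0$ for all $B$. It determines it uniquely if $\sigma(B)>0$ for every $B$ that meets a face of $K$.*

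PROOF. The first condition says that $B^-=\varnothing$. Under the second, $B^+$ meets no face of $K$, since $\sigma(B^+)\le0$. Suppose that $k'\ne k$ is compatible with $k$, and let $v$ be the last vertex in a topological order with $k'_v\ne k_v$. Then $\sum_a\log(k'_a/k_a)$ depends on $x_v$. But $v\in B^+$ by Theorem 4.1(i), so no function in $L_K$ depends on $x_v$. This is a contradiction. □

We do not determine the number of solutions in the boundary case between these two conditions. For case–control sampling as follows, that case does not arise.

COROLLARY 4.3. *Suppose that $G$ is a DAG, that selection depends only on a binary variable $z$, and that all other variables have at least three states. If $z$ or one of its ancestors is the middle vertex of an unshielded collider, the population distribution is uniquely determined for almost every $k$. Otherwise, for almost every $k$, there is a continuum of possibilities.*

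PROOF. Let $z\in B$, and define $\mathcal A$ as in the proof of Lemma 3.15. Then $\sigma(B)+1$ is the sum of $w_A$ over the nonempty sets $A\in K[B]\setminus\mathcal A$.

Suppose that such a collider $a\to c\leftarrow b$ exists. If some vertex of $B$ has a parent outside $B$, that parent contributes at least two to the sum. If not, then $c\in B$, and $\{a,b\}$ contributes at least four. So $\sigma(B)>0$ in both cases.

If there is no such collider, let $B$ consist of $z$ and its ancestors. The family of each vertex of $B$ is then complete, the sum is empty, and $\sigma(B)=-1$. □

4.2. *Latent common causes.* The proof of Theorem 4.1(i) uses nothing about the factors outside $W$ except that they are functions on faces of $K^*$. It therefore applies to any DAG with latent and selection variables, as follows.

Link two latent variables if they occur in a common factor. Summing out a connected class leaves one function of the observed variables occurring in its factors. Add these sets of variables to $K$, and delete the edges into every observed vertex that has a latent parent. The selected distribution lies in the model of the resulting structure. Hence the kernels of the vertices in $W$ are uniquely determined for almost all values of those kernels, whatever the confounding and selection mechanisms are. Here the condition is only claimed to be sufficient.

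4.3. *Recovering the structure.* Given $N$ independent selected observations, score each structure by its supremum log-likelihood minus $\frac12\dim\mathcal M_d\cdot\log N$, using Theorem 3.10 for the dimension.

COROLLARY 4.4. *For almost all parameters of $\mathcal S$, with probability tending to one, every structure of highest score is algebraically equivalent to $\mathcal S$ at $d$.*

PROOF. There are finitely many structures $\mathcal S'$. So for almost all parameters, the true distribution $p$ lies in $\mathcal V_d(\mathcal S')$ only if $\mathcal V_d(\mathcal S)\subseteq\mathcal V_d(\mathcal S')$. If $p\notin\mathcal V_d(\mathcal S')$, then $\mathcal M_d(\mathcal S')$ is at positive distance from $p$, and its log-likelihood falls short by an amount of order $N$. If $\mathcal V_d(\mathcal S')$ properly contains $\mathcal V_d(\mathcal S)$, it has larger dimension. Its gain in log-likelihood is at most that of the saturated model over $p$, which is bounded in probability. □

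Thus the complex $K^*$ can be estimated consistently from the biased sample. Among acyclic structures without binary variables, so can the adjacencies and unshielded colliders of $G^*$. This includes colliders among the ancestors of the selection variables, which the ancestral graph does not record.

**5. Related work and computational complexity.** Faster tests of Markov equivalence for ancestral graphs have been found since [1]; see [10, 23]. Meek and Sadeghi [15] characterize it for a much wider class of mixed graphs. These results concern conditional independence only. With latent variables and no selection, the equality constraints for discrete variables are those of the nested Markov model [8, 18].

For selection, Lauritzen [14] showed that every hierarchical log-linear model can be generated; this is the case where $G$ has no edges. Armen and Evans [3] took up the general problem of characterizing the models. They proved several simplifications, including those behind the passage to $(G,K)$ in Section 2.2, and computed a constraint that is neither an independence nor a factorization. Carey, Ansanelli, Wolfe and Evans [6] characterized indistinguishability under interventions for DAGs with both latent and selection variables, and gave sufficient rules for observational equivalence. Lemma 3.4 is an elementary rule of that kind. The substance of Theorem 3.5 is necessity.

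Bareinboim, Tian and Pearl [4] ask for recovery at every parameter value. The idea of generic recovery from constraints on the population is due to Evans and Didelez [9], and Section 4 develops it for arbitrary graphs and selection sets.

The map $H$ is a Horn parametrization in the sense of Kapranov [12] and Huh [11]. Without selection it is the familiar formula for the maximum likelihood estimate; see [7]. Lemma 3.11 follows Kapranov's idea of inverting the logarithmic Gauss map, with (3.1) supplying the required nondegeneracy. Matroid rank formulas have been used for the dimensions of other coordinatewise products of varieties; see [2] and the work of Bernstein discussed there.

The Appendix tests the condition of Theorem 3.5 in time $O(n(n+r)^2)$, where $r$ bounds the number of selection variables in each DAG. For a fixed $d$, the sets $B^-$ and $B^+$ are found by submodular minimization [20], with $\sigma$ evaluated by listing faces. Hence the dimension, the criterion of Theorem 3.13 and the classification in Theorem 4.1 are computable in time polynomial in the total size of the probability tables.

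5.1. *Latent and selection variables together.* By Proposition 2.2, the results for fixed $d$ cover a class of DAGs in which selection depends on latent error terms. Unless $\mathrm P=\mathrm{NP}$, however, condition (ii) of Theorem 3.5 has no polynomial-time test on this class.

THEOREM 5.1. *It is coNP-hard to decide whether two DAGs with latent and selection variables have the same equality constraints on every finite state space. This holds even if each latent variable has exactly one observed child.*

The obstacle is that Lemma 3.15 fails for cyclic structures, where one cannot make every parent larger than its child.

## APPENDIX

We represent a complex by a list of generators that includes $\varnothing$.

TABLE A.1
*The algorithm* **Reduce**$(G,K)$

| | |
|---|---|
| **Input:** | a DAG $G$ and a list of generators of $K$ |
| **Output:** | $\bar G$ and a list of generators of $\bar K$ |
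| 1 | $R=\varnothing$; |
| 2 | `while` the list has an unprocessed member $A$: |
| 3 | &emsp;`for each` $v\notin R$ with $\mathrm{pa}(v)\subseteq A$, add $v$ to $R$ and append $\mathrm{fa}(v)$ to the list; |
| 4 | &emsp;mark $A$ as processed; |
| 5 | delete the edges into $R$; `return` the graph and the list. |

PROPOSITION A.1. *Distributional equivalence of two DAGs with $n$ observed variables and at most $r$ selection variables each can be decided in time $O(n(n+r)^2)$.*

PROOF. Run **Reduce** on both. Each list has at most $n+r+1$ members. Each member is compared once with each parent set, at a cost of $O(n)$ per comparison. The reduced complexes agree if and only if every member of each list is contained in a member of the other, which takes time $O(n(n+r)^2)$ to check. Adjacencies and unshielded colliders are compared in time $O(n^3)$. Correctness is Theorem 3.5. □

For Theorem 5.1 we need two local tests for membership of $B^+$.

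LEMMA A.2. *In any structure:*

(a) *if $a\in\mathrm{pa}(v)$, $\mathrm{fa}(v)\setminus\{a\}\in K^*$ and $d_v\ge d_a$, then $v\in B^+$;*

(b) *if every face of $K[B^+\setminus\{v\}]$ omits some $a\in\mathrm{pa}(v)$ with $d_a>nd_v$, then $v\notin B^+$.*

PROOF. Let $B=B^+\setminus\{v\}$. Since $d_{\mathrm{fa}(v)}-m_v=d_{\mathrm{pa}(v)}$,
$$\sigma(B\cup\{v\})-\sigma(B)=d_{\mathrm{pa}(v)}-\sum_{A\in K[B],\ A\subseteq\mathrm{fa}(v)}w_A .$$
For (a), suppose that $v\notin B^+$. The sum is then at least $d_{\mathrm{fa}(v)\setminus\{a\}}\ge d_{\mathrm{pa}(v)}$, so $B^+$ is not the largest minimizer, a contradiction.

For (b), the sum is at most $\sum_ad_{\mathrm{pa}(v)}d_v/d_a$, taken over the parents with $d_a>nd_v$. This is less than $d_{\mathrm{pa}(v)}$, so $B\cup\{v\}$ is not a minimizer. □

PROOF OF THEOREM 5.1. We reduce from unsatisfiability of a formula with three literals per clause.

*An auxiliary graph.* Form a directed graph $D$ whose vertex set $U$ is divided into pairs $\{t,\bar t\}$. Each Boolean variable gives a pair, consisting of its two literals. Each occurrence $o$ of a literal gives a pair $\{o,\bar o\}$. Join $o$ in both directions to the negation of its literal. For each clause, put a directed triangle on its three vertices $\bar o$.

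A *transversal* contains exactly one vertex of each pair. If a transversal induces an acyclic subgraph, it contains some $o$ from each clause, and hence the literal of that $o$. Its literals then satisfy the formula. Conversely, given a satisfying assignment, take the true literals, the vertices $o$ for true occurrences, and the vertices $\bar o$ for false ones. This transversal is acyclic. So an acyclic transversal exists if and only if the formula is satisfiable.

*The structures.* Let $V=U\cup Q\cup P$, where $Q=\{q(t):t\in U\}$ and $P=\{p(v):v\in U\cup Q\}$ are sets of new vertices. In $G$, the vertices of $P$ have no parents, and for $t\in U$,
$$\mathrm{fa}(t)=U\cup Q\cup\{p(t)\},$$
$$\mathrm{fa}(q(t))=(U\setminus\{t\})\cup Q\cup\{p(s):s\to t\text{ in }D\}\cup\{p(q(t))\}.$$
Let $K$ be generated by the singletons and the sets $\mathrm{fa}(q(t))\setminus\{q(\bar t)\}$ for $t\in U$. Let $K'$ be generated by $K$ and $U$. Proposition 2.2 turns $(G,K)$ and $(G,K')$ into DAGs of the required kind and of polynomial size.

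Below, $B^+$ and $K^*$ refer to $(G,K)$. If $U\in K^*$, then $\mathcal V_d(G,K')$ lies between $\mathcal V_d(G,K)$ and $\mathcal V_d(G^*,K^*)$, which are equal by Theorem 3.10. If $U\notin K^*$, the two structures are not algebraically equivalent at $d$, by Theorem 3.13. It thus suffices to show that $U\in K^*$ for every $d$ if and only if there is no acyclic transversal.

*No acyclic transversal.* Given $d$, choose a transversal $I$ with $d_{q(t)}\ge d_{q(\bar t)}$ for all $t\in I$. By Lemma A.2(a), $q(t)\in B^+$ for $t\in I$. The set $I$ contains a directed cycle of $D$, and some edge $s\to t$ of this cycle has $d_s\ge d_t$. Now
$$\mathrm{fa}(s)\setminus\{t\}\subseteq\mathrm{fa}(q(t))\in K^* .$$
Lemma A.2(a) gives $s\in B^+$, and so $U\in K^*$.

*An acyclic transversal $I$.* Order $V$ by listing $U\setminus I$, then $I$ in a topological order, then the $q(t)$ with $t\notin I$, then the $q(t)$ with $t\in I$, and finally $P$. Give the $i$th vertex $(n+1)^i$ states. By Lemma A.2(b), $v\notin B^+$ whenever each generator of $K[B^+\setminus\{v\}]$ omits a parent of $v$ that comes later in this order. The vertices considered below have at least two later parents, so singleton generators meet this condition.

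First let $v=q(t)$ with $t\notin I$. The generator $\mathrm{fa}(v)\setminus\{q(\bar t)\}$ omits the later parent $q(\bar t)$, and every other nonsingleton generator omits $p(v)$. So $v\notin B^+$.

Next let $v=s\in U$. Each generator of $K$ omits a vertex of $Q$, and the families of the other vertices of $U$ omit $p(s)$. By the previous paragraph, the only other nonsingleton generators are sets $\mathrm{fa}(q(t))$ with $t\in I$. Such a set omits $p(s)$ unless $s\to t$ in $D$. In that case it omits $t$, which comes after $s$. So $s\notin B^+$.

Only the families of vertices in $U$ contain the set $U$. Hence $U\notin K^*$. □
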